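\documentclass[12pt,twoside]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calI}{{\mathcal I}}
\newcommand{\calJ}{{\mathcal J}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Norm}{\operatorname{Norm}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Supp}{\operatorname{Supp}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[Nef dimension and abundance]
{Nef dimension and log abundance without period maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

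\begin{abstract}
We give a simpler proof of Ambro's theorem that a log minimal model
of nef dimension at most three has semi-ample log canonical divisor.
The theory of the period map is replaced by Cramer's rule and a global
generation theorem on fibre products.
\end{abstract}

\maketitle
\setcounter{section}{-1}


\section{Introduction}


This note gives a new proof of Log Abundance for log minimal models
of small nef dimension.

By a {\em log minimal model} we mean a complex projective Kawamata
log terminal pair $(X,B)$, with $B$ an effective $\Q$-divisor and
$K+B$ nef. The $(K+B)$-trivial curves through very general points
of $X$ sweep out the fibres of a rational map $X\dashrightarrow Y$,
the {\em nef reduction} of Tsuji~\cite{T00} and Bauer et
al.~\cite{nr}. The dimension of $Y$ is the {\em nef dimension} of
$K+B$. We prove the following theorem of
Ambro~\cite{source,abnef,modbdiv}.

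\begin{thm}\label{main}
If $(X,B)$ is a log minimal model, of any dimension, and the nef
dimension of $K+B$ is at most $3$, then $|m(K+B)|$ has no base points
for some integer $m>0$.
\end{thm}

Ambro's proof turns $K+B$ into a log canonical divisor on $Y$; a
conditional argument of this kind is in Fukuda~\cite{Fukuda}. The
difficulty lies in \cite[Theorem 3.3]{modbdiv}, which says that the
moduli part of the canonical bundle formula is b-nef and good.
Following Kawamata~\cite{minmod}, that theorem is proved by means of
cyclic covers, an infinitesimal Torelli theorem for singular pairs,
the algebraicity of the period map and the curvature of Hodge bundles.
Later work has kept these foundations. The generalization by Gongyo and
Lehmann~\cite{GL} uses Ambro's results, and the b-semi-ampleness of the
moduli part~\cite{BFMT,HLS} needs deeper Hodge theory. Log Abundance
has recently been announced in all dimensions~\cite{OpenAI}, but the
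streamlined proof in~\cite{HJL} takes the theorem of Gongyo and Lehmann
as an input (Theorem 2.4 there).

We show that an inequality can replace Ambro's theorem on the moduli
part. Up to exceptional divisors, $K+B$ is the pullback of a nef
divisor $D$ on $Y$, and the problem is to show that $D$ is big. Let
$g\colon Y\to Z$ classify the fibres of $X\dashrightarrow Y$ up to
projective equivalence, and let $H$ be ample on $Z$. Then:
\begin{itemize}
\item[(A)] $D$ is big on the fibres of $g$, because the family is
isotrivial there;
\item[(B)] $c(D-K_Y)-g^*H$ is pseudo-effective for some $c>0$;
\item[(C)] $K_Y+tD$ is pseudo-effective for some $t>0$, by the Cone
Theorem.
\end{itemize}
Adding these shows that $D$ is big. The main point is (B), an analogue
of the bound $\deg j\le 12\deg f_*\omega_{X/Y}$ for elliptic surfaces.
To prove it, we use generic points of the fibre as a coordinate frame.
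By Cramer's rule, every rational function on $Z$ is then a quotient of
two polynomials in certain determinants. The denominator is a divisor
on a fibre power of $X$ which contains the poles of the function, and
we add a small multiple of it to the boundary. The same inequality
settles the case $K+B\equiv 0$, so we need not quote that case.

The results we do quote are stated in Section~\ref{quoted} and
Theorem~\ref{nefred}. One of them is Kawamata's theorem that a nef and
abundant log canonical divisor is semi-ample. Its proof
in~\cite{Fujino} uses the nefness of the moduli part~\cite{bp}, as does
Ambro's argument. An optional supplement at the end of the note removes
this dependence as well. With it, the reduction to dimension three uses
no variation of Hodge structure.

Several ideas are borrowed. The descent to $Y$ and the use of the
Albanese map are those of~\cite{minmod,modbdiv}. Fibre products and
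determinant divisors are Viehweg's tools~\cite{Viehweg}; see
also~\cite{Kol86,KP}, and~\cite{Cao} for their use in proving
isotriviality. The argument for (C) is standard
(cf.~\cite{LAB,LP}), and so is the link between fibre volumes and
singularities (cf.~\cite{Kim}). What appears to be new is the proof of
(B) by Cramer's rule, where moduli theory would use an ampleness
lemma~\cite{Kol90,Viehweg}, and the deduction of Theorem~\ref{main}
from (A)--(C).


\section{Preliminary}


We work over $\C$. A {\em contraction} is a proper surjective morphism
of normal varieties with connected fibres. A {\em quasi-fibration} is a
rational map which restricts to a contraction between dense open
subsets.

\subsection{Divisors and log pairs}

We write $B=B^+-B^-$ for the decomposition of a $\Q$-divisor into its
positive and negative parts. In a {\em log pair} $(X,B)$, the variety
$X$ is normal and $K+B$ is $\Q$-Cartier, but $B$ need not be effective.
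The pair is {\em klt} if all its log discrepancies are positive. We use
two standard facts.
\begin{itemize}
\item[(i)] Let $\theta$ be a rational $m$-canonical form with
$(\theta)=-mB$. Then $(X,B)$ is klt if and only if the measure
$|\theta|^{2/m}$ is locally finite on $X$. This is seen on a log
resolution.
\item[(ii)] Let $g\colon Y\to Z$ be a contraction of projective
varieties and $H$ an ample divisor on $Z$. If a $\Q$-Cartier divisor
$W$ is big on a very general fibre of $g$, then $W+kg^*H$ is big for
$k\gg0$.
\end{itemize}

\subsection{Quoted results}\label{quoted}

Besides the Cone Theorem and the Negativity Lemma
\cite[3.7 and 3.39]{KM}, we need the following.

\begin{thm}[\cite{Sh,term,LAB}]\label{three}
In dimension at most $3$, the Log Minimal Model Program holds for
projective $\Q$-factorial klt pairs with effective boundary (flips
exist and terminate), and Log Abundance holds (the log canonical
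divisor of a log minimal model is semi-ample).
\end{thm}

\begin{thm}[Rosenlicht~\cite{Ros}]\label{ros}
Let an algebraic group act on an irreducible variety $T$. Then some
dense invariant open subset $T_0\subset T$ admits a morphism onto a
quasi-projective variety whose fibres are the orbits.
\end{thm}

\begin{thm}[{Popa--Schnell~\cite[Variant 1.6]{PS}}]\label{ps}
Let $h\colon V\to Y$ be a morphism of nonsingular projective varieties
and $H_Y$ a very ample divisor on $Y$. Let $\Xi$ be a $\Q$-divisor on
$V$ with simple normal crossings support and coefficients in $[0,1)$.
If $L$ is a Cartier divisor with $L\sim_\Q m(K_V+\Xi)$ for an integer
$m\ge1$, then
$$
h_*\calO_V(L)\otimes\calO_Y(m(\dim Y+1)H_Y)
$$
is generated by global sections.
\end{thm}

This is a short consequence of Koll\'ar's vanishing theorem and
Castelnuovo--Mumford regularity.

\begin{thm}[{Kawamata~\cite{ab}, \cite[Corollary 2.5]{Fujino}}]
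\label{kaw}
Let $(X,B)$ be a log minimal model. If the Iitaka dimension
$\kappa(K+B)$ equals the numerical dimension $\nu(K+B)$, then $K+B$ is
semi-ample.
\end{thm}


\section{Nef reduction}


\begin{thm}[\cite{T00,nr}]\label{nefred}
For a nef $\Q$-Cartier divisor $D$ on a normal projective variety $X$,
there is a quasi-fibration $X\dashrightarrow Y$ such that $D$ is
numerically trivial on its general fibres, and is positive on every
non-contracted curve through a very general point of $X$.
\end{thm}

The nef dimension of $D$ is $\dim Y$. It is {\em maximal}, that is
equal to $\dim X$, when $D$ is positive on every curve through a very
general point. This property is unchanged by birational pullback.

\begin{lem}\label{mmp}
Let $D$ be a nef $\Q$-divisor of maximal nef dimension on a nonsingular
projective variety $Y$ of dimension $d$. Assume the Log Minimal Model
Program and Log Abundance in dimension $d$.
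\begin{enumerate}
\item $K_Y+tD$ is pseudo-effective for some $t>0$.
\item Suppose that $D\sim_\Q K_Y+C$ for a klt log pair $(Y,C)$. Then
there are a resolution $\pi\colon\tilde Y\to Y$ and a $\Q$-divisor
$R\ge0$ with $\pi_*R\le C^-$, such that $\pi^*D+R$ is semi-ample and
big. In particular, $D+C^-$ is big.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We may assume that $D$ is Cartier and $d>0$. Put $t=2d$. If
$K_Y+tD$ is not nef, it is negative on an extremal ray spanned by a
curve $\ell$ with $0<-K_Y\cdot\ell\le2d$. This forces $D\cdot\ell=0$.
The contraction of the ray is birational, since $D$ has maximal nef
dimension. On the divisorial contraction or flip, $D$ induces a nef
Cartier divisor with the same pullback to a common resolution, so we
can repeat the argument. After finitely many $(K_Y+tD)$-negative steps
this divisor becomes nef. Hence it was pseudo-effective.

(2) Passing to a log resolution with its crepant boundary, we may
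assume that $(Y,C^+)$ is klt. Since $K_Y+C^+\sim_\Q D+C^-$ is
pseudo-effective, $(Y,C^+)$ has a log minimal model $(Y_1,C_1)$. On a
common resolution $\pi\colon\tilde Y\to Y$,
$\pi_1\colon\tilde Y\to Y_1$ we have
$$
\pi^*(K_Y+C^+)=\pi_1^*(K_{Y_1}+C_1)+E,
$$
with $E$ effective and $\pi_1$-exceptional. Put $R=\pi^*C^--E$. Then
$\pi^*D+R\sim_\Q\pi_1^*(K_{Y_1}+C_1)$ is semi-ample. As $-R$ is
$\pi_1$-nef and $\pi_{1*}R\ge0$, the Negativity Lemma gives $R\ge0$.
So $\pi^*D+R$ is positive on all curves through a very general point.
Being semi-ample, it is big.
\end{proof}


\section{Calabi--Yau fibrations}


\begin{defn}
In this note, a {\em Calabi--Yau fibration} $f\colon(X,B)\to Y$ is an
equidimensional contraction from a projective klt log pair onto a
nonsingular projective variety, such that $B^-$ is vertical and
$K+B\sim_\Q f^*D$ for a $\Q$-divisor $D$ on $Y$. We denote by $G$ the
largest $\Q$-divisor on $Y$ with $f^*G\le B^-$, and put
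$$
\Delta=B+f^*G,\qquad N=D+G-K_Y.
$$
\end{defn}

Thus $G\ge0$ and $K+\Delta\sim_\Q f^*(K_Y+N)$. The maximality of $G$
means:
\begin{equation}\label{comp}
f^{-1}(P)\not\subset\Supp\Delta^-\quad
\text{for every prime divisor }P\subset Y.
\end{equation}

Two operations preserve Calabi--Yau fibrations. The first is {\em
birational base change} to a nonsingular projective $Y'\to Y$: we
normalize the main component of $X\times_YY'$ and take the crepant
boundary. The second is {\em restriction} over a general fibre $Y_z$ of
a contraction $Y\to Z$. This replaces $D$ and $G$ by their
restrictions. Indeed, by \eqref{comp} the points of $Y$ whose whole
fibre lies in $\Supp\Delta^-$ form a set of codimension at least two,
and this remains true on $Y_z$.

\begin{lem}\label{model}
Let $(X,B)$ be a log minimal model with a quasi-fibration on whose
general fibres $K+B\sim_\Q0$. Then the quasi-fibration is birational to
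a Calabi--Yau fibration $f\colon(X',B')\to Y$, where
$\mu\colon(X',B')\to(X,B)$ is a crepant birational morphism. On any
such model $D$ is nef, $f^*G$ is $\mu$-exceptional, and for
sufficiently divisible $k$
\begin{equation}\label{sections}
H^0(X,k(K+B))\simeq H^0(Y,kD)=H^0(Y,k(D+G)).
\end{equation}
\end{lem}

\begin{proof}
Over a nonsingular dense open subset $U$ of the base, the fibres form a
flat family of subvarieties of $X$. Choose a nonsingular projective
compactification $Y$ of $U$ on which the map to the Hilbert scheme of
$X$ extends. Let $X'$ be the normalization of the induced family over
$Y$, with its crepant boundary $B'$. Then $f$ is equidimensional and
$\mu$ is an open immersion over $U$, so $B'^-$ is vertical.

By semicontinuity, a multiple of $K_{X'}+B'$ is trivial on the generic
fibre. So $K_{X'}+B'\sim_\Q f^*D+R$ with $R$ vertical, and we choose
$D$ such that $R$ is effective and contains the preimage of no prime
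divisor of $Y$. Suppose that $R\ne0$. Some fibre $X'_y$ then meets
$\Supp R$ without lying in it. By connectedness, the same holds for one
of its components. Let $A$ be ample on $X'$ and let $r$ be the relative
dimension. The number $R\cdot A^{r-1}$ is positive on that component,
and non-negative on the others since $R$ is $f$-nef. But it vanishes on
the cycle of a general fibre, hence on that of $X'_y$. This
contradiction shows that $R=0$.

Finally, $D$ is nef because $f^*D$ is. The divisor $f^*G\le B'^-$ is
$\mu$-exceptional because $B\ge0$, and \eqref{sections} follows.
\end{proof}

We call $f$ {\em isotrivial} if $(X,B)$ becomes a product
$(F,B_F)\times U'$ over a finite \'etale cover $U'$ of a dense open
subset of $Y$.

\begin{prop}\label{iso}
If $f\colon(X,B)\to Y$ is an isotrivial Calabi--Yau fibration, then
$D\sim_\Q K_Y+C$ for a klt log pair $(Y,C)$ with $C+G\ge0$.
\end{prop}

\begin{proof}
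Choose a rational relative $m$-canonical form $\xi$ on $X$ with
$$
(\xi)+mB=mf^*C,\qquad C\sim_\Q D-K_Y.
$$
An equation of this shape persists if we raise $\xi$ to a power or
multiply it by a rational function on $Y$. Let $\tau\colon U'\to U$
trivialize the family, with $U$ disjoint from $\Supp C$. Over $U'$ we
have $\xi=u\,\xi_F$, where $u$ is a unit on $U'$ and $\xi_F$ is a fixed
form with $\int_F|\xi_F|^{2/m}=1$. The mass of $|\xi|^{2/m}$ on the
fibre over $\tau(y')$ is $|u(y')|^{2/m}$. In particular, $|u|$ is
constant on the fibres of $\tau$. After replacing $\xi$ by
$\xi^{\deg\tau}/\Norm(u)$, and $m$ and $C$ accordingly, every fibre
over $U$ has mass one.

Let $T$ be a $\Q$-divisor on $Y$; we may assume that $m(C+T)$ is
integral. If $\eta$ is a local $m$-canonical form on $Y$ with divisor
$-m(C+T)$, then $\xi\cdot f^*\eta$ has divisor $-m(B+f^*T)$. By
Fubini's theorem,
$$
f_*|\xi\cdot f^*\eta|^{2/m}=|\eta|^{2/m}.
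$$
Hence $(Y,C+T)$ is klt on an open set if and only if $(X,B+f^*T)$ is
klt over it. For $T=0$, this shows that $(Y,C)$ is klt. Now take
$T=G+P$, with $P$ a prime divisor. By \eqref{comp}, some component of
$f^{-1}(P)$ has coefficient at least $1$ in $B+f^*T=\Delta+f^*P$.
Therefore $\mult_P(C+G+P)\ge1$.
\end{proof}


\section{Variation of the fibres}


This section proves inequality (B) of the introduction.

\begin{thm}\label{var}
Let $f\colon(X,B)\to Y$ be a Calabi--Yau fibration. After a birational
base change, there are a contraction $g\colon Y\to Z$ onto a projective
variety, an ample divisor $H$ on $Z$ and a number $c>0$ such that
\begin{enumerate}
\item $f$ is isotrivial over the general fibres of $g$;
\item $cN-g^*H$ is pseudo-effective.
\end{enumerate}
\end{thm}

\subsection{Fibre products}\label{products}

Let $(F,B_F)$ be the generic fibre of $f$, and let $X^n$ be the main
component of the $n$-th fibre power of $X$ over $Y$. We write $h$ for
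the map to $Y$ from any model of $X^n$, and $T^{(n)}$ for the sum of
the pullbacks of a divisor $T$ under the $n$ projections. Put
$$
X_\circ=X\setminus(\Sing X\cup\Supp\Delta^-).
$$
The map $X_\circ\to Y$ is flat, and by \eqref{comp} its image contains
all points of codimension one. In statements about $X_\circ$ we freely
remove closed subsets of codimension at least two from $Y$. The fibre
power $X_\circ^n$ is flat over $Y$ with integral generic fibre, so it
is open in $X^n$. It is a local complete intersection, with relative
canonical divisor $K_{X/Y}^{(n)}$.

Fix a rational relative $e$-canonical form $\xi$ with
$(\xi)+e\Delta=ef^*N$. On a resolution $V\to X^n$, the product
$\xi^{(n)}$ of its $n$ pullbacks is a relative $e$-canonical form.
Define $\Delta_V$ by $(\xi^{(n)})+e\Delta_V=en\,h^*N$, so that
$$
K_V+\Delta_V\sim_\Q h^*(K_Y+nN).
$$
By construction:
\begin{itemize}
\item[(a)] On the generic fibre, $\Delta_V$ is the crepant boundary of
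the klt pair $(F^n,B_F^{(n)})$.
\item[(b)] On the normalization of $X_\circ^n$, the trace of $\Delta_V$
is $\Delta^{(n)}+\mathfrak c\ge\mathfrak c$. Here $\mathfrak c$ is the
conductor, an effective vertical integral divisor. Recall that
functions on the normalization which vanish along $\mathfrak c$ are
regular on $X_\circ^n$.
\end{itemize}

\subsection{Brackets}

Fix an integer $b>0$ with $bB_F$ integral, and a Cartier divisor $A$ on
$X$ such that $A|_F$ is very ample and $\calO_F(A-bB_F)$ is generated
by global sections. Consider the $\C(Y)$-vector spaces
$$
E_1=H^0(F,A)\ \supset\ E_2=H^0(F,A-bB_F),
$$
and choose a basis $s_{i1},\dots,s_{ir_i}$ of $E_i$. The second space
serves to record the boundary.

Let $S=\bigoplus_{a\ge0}H^0(F,aA)$. Since $F$ is geometrically
integral, the tensor powers $S^{\otimes n}$ over $\C(Y)$ are domains.
Write $s(x_l)$ for the copy of $s\in S$ in the $l$-th factor; one
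should think of $x_1,x_2,\dots$ as independent generic points of the
cone over $F$. A {\em bracket of type $i$} is a determinant
$$
\det\bigl(s_{i\alpha}(x_{l_\beta})\bigr)_{1\le\alpha,\beta\le r_i},
\qquad l_1,\dots,l_{r_i}\text{ distinct}.
$$
It is nonzero, being the antisymmetrization of
$s_{i1}\otimes\dots\otimes s_{ir_i}$. We also view it as a rational
section of $\sum_\beta\mathrm{pr}_{l_\beta}^*A$ on $X^n$, for $n$
large.

Let $\calE_1$ be the direct image of $\calO_{X_\circ}(A)$ on $Y$. Its
generic stalk is $E_1$, because $\Delta^-$ is vertical and $F$ is
normal. We claim that $\calE_1$ is a vector bundle outside codimension
two. It agrees with $f_*\calO_X(A)$ away from $f(\Supp\Delta^-)$, so it
suffices to show that its stalk at a prime divisor $P$ is finitely
generated. If $r_1$ elements of this stalk have wedge product
$\varphi\cdot s_{11}\wedge\dots\wedge s_{1r_1}$, then $\varphi$ times a
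fixed bracket is regular on $X_\circ^{r_1}$ over the generic point of
$P$. This bounds the order of $\varphi$ along $P$ from below. Elements
for which the order is minimal form a basis of the stalk, which proves
the claim.

Let $\calE_2\subset\calE_1$ be the subbundle with generic stalk $E_2$.
Let $\lambda_i$ be the divisor on $Y$ of the rational section
$s_{i1}\wedge\dots\wedge s_{ir_i}$ of $\det\calE_i$. Writing the
$s_{i\alpha}$ in a local basis of $\calE_i$, we see that
\begin{equation}\label{bracket}
(\delta)\ge h^*\lambda_i\ \text{ on }X_\circ^n,
\quad\text{for every bracket $\delta$ of type }i.
\end{equation}

\begin{lem}\label{pos}
Let $Q$ be a $\Q$-divisor on $Y$. Suppose that a $\Q$-Cartier divisor
$\Theta\sim_\Q A^{(n)}-nh^*Q$ on $X^n$ is effective on $X_\circ^n$.
Then there is an $m>0$ such that
$$
\frac{\lambda_i}{r_i}-Q+mN
$$
is pseudo-effective for $i=1,2$.
\end{lem}

\begin{proof}
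Choose $m\ge b$ such that $mN$ is integral and
$(F^n,B_F^{(n)}+\frac1m\Theta)$ is klt. We may replace $n$ by any
multiple $kn$, and $\Theta$ by the sum of its pullbacks under the $k$
projections $X^{kn}\to X^n$. This does not change $Q$. Nor does it
change $m$, since a product of klt pairs is klt. So we may take $n$
large, with $nQ$ integral. On a resolution $V\to X^n$ put
$$
\Xi=\Delta_V+\tfrac1m\Theta,\qquad M=mK_Y+n(mN-Q),
$$
so that $A^{(n)}+h^*M\sim_\Q m(K_V+\Xi)$. We choose $V$ such that $\Xi$
has simple normal crossings support.

By (a), the horizontal coefficients of $\Xi$ are less than $1$, and the
negative ones belong to divisors exceptional over $F^n$. Let $\Xi'$ be
the sum of those terms of $\Xi$ which are vertical or negative. Let
$\tilde B$ be the closure in $V$ of the strict transform of
$B_F^{(n)}$. Set
$$
L_1=A^{(n)}+h^*M-\lfloor m\Xi'\rfloor,\qquad L_2=L_1-b\tilde B.
$$
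Then $L_i\sim_\Q m(K_V+\Xi_i)$, where
$\Xi_1=\Xi-\frac1m\lfloor m\Xi'\rfloor$ and
$\Xi_2=\Xi_1-\frac bm\tilde B$ have coefficients in $[0,1)$.

On the generic fibre, $-\lfloor m\Xi'\rfloor$ is effective and
exceptional. So the generic stalk of $h_*\calO_V(L_i)$ is
$E_i^{\otimes n}$. On the normalization of $X_\circ^n$ we have
$\lfloor m\Xi'\rfloor\ge\mathfrak c$ by (b). So the sections of $L_i$
are regular sections of $A^{(n)}+h^*M$ on $X_\circ^n$. By flat base
change, the direct image of the latter is $\calE_1^{\otimes n}(M)$.
Since $\calE_2^{\otimes n}$ is a subbundle of $\calE_1^{\otimes n}$, we
obtain inclusions of sheaves of equal rank
$$
h_*\calO_V(L_i)\subset\calE_i^{\otimes n}(M),\qquad i=1,2.
$$
By Theorem~\ref{ps}, the bundle
$\calE_i^{\otimes n}(M+m(\dim Y+1)H_Y)$ is generically generated by
global sections. Its determinant is therefore effective. Dividing by
$nr_i^n$, we find that
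$$
\frac{\lambda_i}{r_i}-Q+mN+\frac mn\bigl(K_Y+(\dim Y+1)H_Y\bigr)
$$
is pseudo-effective. Now let $n\to\infty$.
\end{proof}

\subsection{Proof of Theorem~\ref{var}}

{\em Step 1: the map $g$.} The $r_1+r_2$ sections $s_{i\alpha}$ embed
$F$ in $\PP^{r_1+r_2-1}$, and the last $r_2$ coordinates cut out
$bB_F$. This spreads out to a flat family over a dense open
$U\subset Y$, and gives a morphism $\rho$ from $U$ to the Hilbert
scheme. The group $\Gamma=\GL_{r_1}\times\GL_{r_2}$ acts on the closure
$T$ of $\Gamma\cdot\rho(U)$. Let $\pi\colon T_0\to Z_0$ be a quotient
as in Theorem~\ref{ros}. As $T_0$ is invariant, we may shrink $U$ so
that $\rho(U)\subset T_0$.

Embed $Z_0$ in a projective space. After a birational base change,
$\pi\circ\rho$ extends to a morphism from $Y$ to that space. We pull
back $A$, so that $F$ and the $s_{i\alpha}$ are unchanged, and form
$N$, $X_\circ$ and $\lambda_i$ on the new model. Let $g\colon Y\to Z$
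be the Stein factorization, and $H$ the pullback to $Z$ of a general
hyperplane. A quotient of two general linear forms defines a nonzero
function $j\in\C(Y)$ with polar divisor $g^*H$.

On a general fibre of $g$, the map $\rho$ takes values in one orbit.
The orbit map is smooth and surjective, so $\rho$ lifts to $\Gamma$ on
a finite \'etale cover of a dense open subset of this fibre. The lift
trivializes the family. It also trivializes the boundary, since
$\Gamma$ preserves the span of the last $r_2$ coordinates. This
proves (1).

{\em Step 2: $j$ is a rational function of brackets.} Let $\KK$ be the
fraction field of $\bigcup_nS^{\otimes n}$. Let $\KK_0\subset\KK$ be
the subfield generated over $\C$ by the quotients of two brackets of
the same type. We claim that $j\in\KK_0$.

The vectors $x_l=(s_{i\alpha}(x_l))_{i,\alpha}$ define $\KK$-points of
$F$. They are Zariski dense in $F_\KK$. Indeed, the coefficients of a
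form over $\KK$ involve only finitely many factors, and any later $x_l$
is generic over these. Let $\gamma\in\Gamma(\KK)$ be the pair of
matrices
$$
\bigl(s_{i\alpha}(x_\beta)\bigr)_{1\le\alpha,\beta\le r_i},
\qquad i=1,2.
$$
By Cramer's rule, each $\gamma^{-1}x_l$ has coordinates in $\KK_0$.
Thus $\gamma^{-1}F_\KK$ has a dense set of $\KK_0$-rational points.
Its ideal is then given by linear conditions over $\KK_0$, so its
Hilbert point is a $\KK_0$-point of $T_0$. Hence the point
$\pi([F])=\pi([\gamma^{-1}F_\KK])$ is rational over $\KK_0$, and the
claim follows.

{\em Step 3: the divisor $\Theta$.} Clearing denominators, we get
$$
p=jq\ne0\quad\text{in }S^{\otimes n},
$$
where $p$ and $q$ are complex polynomials in brackets. Multiplying both
by brackets, we may assume that each of their monomials has exactly
$u>0$ factors of each type. The ring $S^{\otimes n}$ is graded by
$\mathbb N^n$, the brackets are homogeneous, and $j$ has degree zero.
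So we may replace $p$ and $q$ by nonzero homogeneous components of the
same degree. Next, multiply both by the images of $q$ under all
nontrivial permutations of the $n$ factors, and update $u$. Now $p$ and
$q$ have degree $(a,\dots,a)$, with
$$
na=u(r_1+r_2).
$$

Thus $p$ and $q$ are rational sections of $aA^{(n)}$. By
\eqref{bracket}, both their divisors are at least
$uh^*(\lambda_1+\lambda_2)$ on $X_\circ^n$. Since $q=p/j$, the section
$q$ must also vanish along the poles of $j$. In other words,
$$
\Theta=\frac1a\Bigl((q)-h^*(u\lambda_1+u\lambda_2+g^*H)\Bigr)
$$
is effective on $X_\circ^n$. Lemma~\ref{pos} applies, with
$$
Q=\frac{\lambda_1+\lambda_2+\frac1ug^*H}{r_1+r_2}.
$$
Add its two conclusions with weights $r_1$ and $r_2$. The $\lambda_i$
cancel, and we find that $(r_1+r_2)mN-\frac1ug^*H$ is pseudo-effective.
This proves (2). \qed


\section{Reduction argument}


We start with nef dimension zero, where the statement is
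\cite[Theorem 0.1(1)]{modbdiv}.

\begin{thm}\label{zero}
If $(X,B)$ is a log minimal model with $K+B\equiv0$, then
$K+B\sim_\Q0$.
\end{thm}

\begin{proof}
We use induction on $\dim X$. If $\Pic^0(X)=0$, every numerically
trivial Cartier divisor is torsion. Otherwise $X$ has a non-constant
morphism to an abelian variety. By induction, Lemma~\ref{model} applies
to its Stein factorization. Choose the model $f\colon(X',B')\to Y$ so
that Theorem~\ref{var} holds. Since $Y$ is generically finite over a
subvariety of an abelian variety, we may take $K_Y\ge0$. Therefore
$c(D+G)-g^*H$ is pseudo-effective.

Pull this divisor back to $X'$ and intersect with
$\alpha=(\mu^*H_X)^{\dim X-1}$, where $H_X$ is ample on $X$. Since
$D\equiv0$ and $f^*G$ is $\mu$-exceptional, we get
$f^*g^*H\cdot\alpha\le0$. So $Z$ is a point and $f$ is isotrivial. By
Proposition~\ref{iso}, $D+G\sim_\Q K_Y+(C+G)\ge0$. By \eqref{sections},
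a multiple of $K+B$ has a nonzero section, and this section vanishes
nowhere.
\end{proof}

\begin{thm}\label{reduction}
Let $(X,B)$ be a log minimal model, and let $d$ be the nef dimension of
$K+B$. Assume the Log Minimal Model Program and Log Abundance in
dimension at most $d$. Then $K+B$ is semi-ample.
\end{thm}

\begin{proof}
By Theorem~\ref{zero}, we may assume that $d>0$, and $K+B\sim_\Q0$ on
the general fibres of the nef reduction. Let $f\colon(X',B')\to Y$ be a
model of the nef reduction as in Lemma~\ref{model}, chosen so that
Theorem~\ref{var} holds. A curve through a very general point of $Y$ is
the image of a curve through a very general point of $X'$. Hence $D$
has maximal nef dimension, and so does its restriction to a very
general fibre $Y_z$ of $g$.

Over $Y_z$ the fibration is isotrivial. By Proposition~\ref{iso} and
Lemma~\ref{mmp}(2), the divisor $W=D+G$ is big on $Y_z$. So $W+kg^*H$
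is big for some $k>0$. By Theorem~\ref{var}, $c(W-K_Y)-g^*H$ is
pseudo-effective. By Lemma~\ref{mmp}(1), so is $K_Y+tW$. Therefore
$$
(1+kc+kct)W=(W+kg^*H)+k\bigl(c(W-K_Y)-g^*H\bigr)+kc(K_Y+tW)
$$
is big. By \eqref{sections}, $D$ is big and
$\kappa(K+B)=\nu(K+B)=d$. We conclude by Theorem~\ref{kaw}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Combine Theorems~\ref{reduction} and~\ref{three}.
\end{proof}

The proof is now complete. As a supplement, we explain how the fibre
products of Section~\ref{products} can also replace Theorem~\ref{kaw}.
We need the following approximate form of Proposition~\ref{iso}.
Statements of this kind go back to Kawamata~\cite{sba}, who derived
them from Hodge theory.

\begin{prop}\label{approx}
Let $f\colon(X,B)\to Y$ be a Calabi--Yau fibration and $H$ an ample
$\Q$-divisor on $Y$. Then $D+2H\sim_\Q K_Y+C$ for a klt log pair
$(Y,C)$ with $C+G\ge0$.
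\end{prop}

\begin{proof}
{\em Step 1: for each prime divisor $P\subset Y$ there is an effective
$T\sim_\Q N+H$ with $\mult_P(T-G)<1$. Here $H$ need only be nef and
big.}

Choose a small rational $\epsilon>0$ with $(X,B+\epsilon f^*P)$ klt,
and put $\beta=1-\epsilon+\mult_PG$. We use the notation of
Section~\ref{products}, and first work over the generic point of $P$.
Let $\eta$ generate $\calO_Y(K_Y+P)$. After raising $\xi$ to a power
and multiplying it by a function on $Y$, we have
$$
(\xi\cdot\eta^e)=-e(B+\epsilon f^*P),\qquad
(\xi^{(n)}\cdot\eta^e)=-e\bigl(\Delta_V+(1-n\beta)h^*P\bigr).
$$
Take a log resolution of $X$, $\Supp B$ and $f^{-1}(P)$, and consider
forms with logarithmic poles along the resulting normal crossings
divisor. By generic smoothness, $\eta$ pulls back to a wedge product of
pointwise independent logarithmic $1$-forms. Since $\xi\cdot\eta^e$ has
poles of order at most $e$, we can write locally $\xi=v\alpha^e$, with
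$v$ regular and $\alpha$ a logarithmic form. Pullbacks and wedge
products of logarithmic forms are logarithmic. So
$\xi^{(n)}\cdot\eta^e$ has poles of order at most $e$ on $V$. It
follows that $\Delta_V\le n\beta h^*P$ along every divisor of $V$ with
image $P$.

By (a) and (b), $\calI=h_*\calO_V(-\lfloor\Delta_V\rfloor)$ is an ideal
of $\calO_Y$. By the above, its order along $P$ is at most
$\lceil n\beta\rceil$. Take $nN$ integral and $\Delta_V$ with simple
normal crossings support. Theorem~\ref{ps}, with $m=1$, shows that
$\calI\otimes\calO_Y(nN+M_0)$ is generated by global sections, where
$M_0=K_Y+(\dim Y+1)H_Y$. So $N+\frac1nM_0$ has an effective
representative of multiplicity at most $\beta+\frac1n$ along $P$. As
$H$ is nef and big, $H-\frac1nM_0$ has effective representatives whose
multiplicities along $P$ tend to zero. Their sum is the required $T$,
for $n$ large.

{\em Step 2: one divisor for all valuations.} Apply Step 1 after
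birational base changes and push forward. We find that for each prime
divisor $P$ over $Y$ there is an effective $T_P\sim_\Q L:=N+H$ such
that $P$ has positive log discrepancy for $(Y,T_P-G)$. Using $H/2$ in
Step 1 shows that $L$ is big.

Let $k$ be large and divisible, and let $\calJ=\calJ(\|kL\|)$ be the
asymptotic multiplier ideal. Then $\calJ\otimes\calO_Y(k(L+H))$ is
generated by global sections, and $\calJ^l$ contains the base ideal of
$|klL|$ for every $l$ \cite[11.1.8, 11.2.4 and 11.2.13]{Laz}. Hence the
order of $\calJ$ along each $P$ is at most that of $kT_P$. Let $kT$ be
the divisor of a general section of $\calJ\otimes\calO_Y(k(L+H))$. By
Bertini's theorem on a log resolution of $\calJ$ and $G$, the pair
$(Y,T-G)$ is klt. Take $C=T-G$.
\end{proof}

Return to the end of the proof of Theorem~\ref{reduction}, where $D$ is
known to be nef and big. Write $D\sim_\Q2H+E$, with $H$ ample on $Y$
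and $E\ge0$. For a small rational $\epsilon>0$, apply
Proposition~\ref{approx} to $(X',B'+\epsilon f^*E)\to Y$ and
$\epsilon H$. This gives a klt log pair $(Y,C)$ with
$K_Y+C\sim_\Q(1+\epsilon)D$ and $C^-\le G$. By Lemma~\ref{mmp}(2),
$(1+\epsilon)\pi^*D+R$ is semi-ample for some $R\ge0$ with
$\pi_*R\le G$. By \eqref{sections}, adding $R$ creates no new sections
of multiples of $(1+\epsilon)\pi^*D$. So $R=0$. Hence $D$ is
semi-ample, and so is $K+B$.


\end{document}
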